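\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\eps}{\varepsilon}
\title{The optimal error for broadcasting mixed quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A broadcasting channel turns $n$ copies of an unknown state on $\C^d$ into $n+k$ systems, each of which should be close to that state. We determine the smallest worst-case infidelity over states of rank at most $r$. The answer is within a factor $3$ for all parameters, asymptotically exact as $n\to\infty$, and exact for qubits, qutrits and normalized projections. It follows that infidelity $\eps$ requires $\Theta(\min\{k/\eps,\,rd/\eps,\,\sqrt{krd/\eps}\})$ copies, which proves a conjecture of Fanizza, Grinko, Scharnhorst and Spilecki. The asymptotically optimal channel is built from the positive part of a Jucys--Murphy operator.
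\end{abstract}

\section{Introduction}

Noncommuting quantum states cannot be broadcast exactly \cite{BCFJS}, and it is a basic problem to find out how well they can be broadcast approximately. For pure states the answer has been known since the 1990s. Werner found the optimal cloning channel \cite{Wer}, and Keyl and Werner proved that it is also optimal when the clones are tested one at a time \cite{KW}. Mixed qubit states were treated in \cite{CEM,DMP,DF}. Optimal cloning of general mixed states was listed as an open problem in the survey \cite{SIGA}.

Recent progress concerns the global problem, in which the whole output is compared with $\rho^{\otimes(n+k)}$. Fanizza, Grinko, Scharnhorst and Spilecki \cite{FGSS}, and independently Jeon, Sohn and Oh \cite{JSO}, showed that global infidelity $\eps$ costs $\Theta(krd/\eps)$ copies for states of rank at most $r$ on $\C^d$. This is achieved by the purify--clone--trace (PCT) channel, which applies Werner's cloner to a random purification \cite{TWZ} and is due to Li, Theil, Harrow and Chuang (see \cite{FGSS}). Fei and Wang \cite{FW} then found the limit of the optimal global fidelity for simple full-rank spectra and for projections, when $d$ is fixed and $k$ is proportional to $n$.

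In broadcasting only the marginals are tested, so the outputs may be correlated in any way, and the global lower bounds do not apply. It was conjectured in \cite[Section 1.2]{FGSS} that the PCT channel is sample-optimal, up to constants, for this problem as well. We prove the conjecture. We also find the sharp constant, which the PCT channel does not attain for any $r\ge2$.

Let $d\ge2$, $1\le r\le d$, $n,k\ge1$ and $m=n+k$. We study
$$
\eps_1\coloneqq\inf_{\T}\ \sup_{\mathrm{rank}\,\rho\le r}\ \max_{1\le a\le m}\Big(1-F\big(\T(\rho^{\otimes n})_a,\rho\big)\Big).
$$
Here $\T$ runs over all channels from $n$ to $m$ copies of $\C^d$, the subscript denotes a marginal, and $F(\sigma,\rho)=\|\sqrt\sigma\sqrt\rho\|_1^2$ is the fidelity. Put
$$
r_0\coloneqq\min\{r,\lfloor d/2\rfloor\},\qquad \kappa\coloneqq r_0(d-r_0),
$$
and
\begin{equation}\label{alphabeta}
\alpha_s\coloneqq\E_s\Big[\frac{d-s}{d+\lambda_1}\Big],\qquad
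\alpha\coloneqq\max_{s\in\{1,\dots,r_0\}}\alpha_s,\qquad
\beta\coloneqq\max_{s\in[1,r_0]}\frac{d-s}{d+n/s}.
\end{equation}
The expectation $\E_s$ refers to the Schur--Weyl distribution on partitions $\lambda$ of $n$ with at most $s$ rows, see Definition \ref{SW}. The maximum in $\beta$ is over real $s$.

\begin{theorem}\label{main}
We have
$$
\frac km\,\alpha\le\eps_1\le\frac km\,\beta,\qquad \beta<3\alpha,
$$
and
\begin{equation}\label{sharp}
\Big(1+\frac{r_0}{\sqrt{n+\kappa}}\Big)^{-2}\frac{k\kappa}{m(n+\kappa)}\le\eps_1\le\frac{k\kappa}{m(n+\kappa)}.
\end{equation}
The upper bounds are achieved by one explicit channel that does not depend on $r$. If the input is promised to be $P/s$ for an orthogonal projection $P$ of given rank $s<d$, then the optimal error is exactly $\frac km\alpha_s$. All of these statements also hold with the trace distance $\frac12\|\sigma-\rho\|_1$ in place of $1-F(\sigma,\rho)$.
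\end{theorem}

The ratio of the two sides of (\ref{sharp}) tends to $1$, uniformly in $k$, whenever $n/r^2\to\infty$ or $r/d\to0$. Without a rank constraint the optimal error in fixed dimension is therefore asymptotic to $\lfloor d^2/4\rfloor(\frac1n-\frac1m)$. If $r_0=1$ then $\alpha=\beta$, so that
$$
\eps_1=\frac{k(d-1)}{m(n+d)}\qquad\text{if } r=1 \text{ or } d\le3 .
$$
For $r=1$ this is the Keyl--Werner value, and for $d=2$ it agrees with \cite{DF}.

We can also test $\ell$ outputs jointly. Define $\eps_\ell$ like $\eps_1$, with the maximum of $1-F(\T(\rho^{\otimes n})_S,\rho^{\otimes\ell})$ over all sets $S$ of $\ell$ outputs.

\begin{theorem}\label{mainl}
Let $1\le\ell\le m$ and $\displaystyle\delta\coloneqq\frac{\ell\,k\,rd}{(n+k)(n+rd)}$. Then
$$
\frac{\delta}{18+\delta}\le\eps_\ell\le\delta,
$$
and the upper bound is achieved by the PCT channel. In particular, let $0<\eps\le\frac1{40}$ and
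$$
n_*\coloneqq\min\Big\{\frac k\eps,\ \frac{rd}\eps,\ \sqrt{\frac{krd}\eps}\Big\}.
$$
The PCT channel broadcasts with infidelity at most $\eps$ if $n\ge n_*$, and no channel does so if $n\le n_*/80$.
\end{theorem}

The last statement is the conjecture of \cite{FGSS}. The case $\ell=m$ recovers the cloning bound of \cite{FGSS,JSO}.

The upper bound in Theorem \ref{main} is proved in two steps. Pelecanos, Spilecki and Wright \cite{PSW} showed that the Jucys--Murphy operator $J$ corresponds to an unbiased estimator based on Keyl's measurement \cite{Keyl}. That estimator can have negative eigenvalues, so its values cannot be prepared as states. We show that every nonnegative nondecreasing function of $J$ corresponds to a positive estimator, and we choose the positive part of $J$. We then convert the estimator into a channel of the form
$$
X\mapsto\Omega^{1/2}(X\otimes I)\Omega^{1/2},
$$
with $\Omega$ invariant under $U(d)$. Werner's cloner and the sector channels of \cite{FW} are of this type, with $\Omega$ a multiple of the projection onto a leading component.

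For the lower bounds we follow \cite{SSW,FGSS,JSO} in testing on random projections and reducing to the first row of a Young diagram. The estimates of \cite{FGSS,JSO} control the probability that at least one output leaves the support of $\rho$. For a single output, a union bound extracts at most $1/m$ from this, which is the right order when $krd\lesssim n$ but not in general. Our new ingredient is Proposition \ref{spectral}. By means of traceless tensors it bounds the relevant partially transposed operator by the norm of an element of a symmetric group algebra.

Section \ref{prelim} collects the representation theory we need. In Section \ref{symbols} we compute the symbols of functions of $J$ and construct the estimator, and in Section \ref{channels} we construct the channels. Section \ref{tracebound} contains the bound for arbitrary channels. The two theorems are deduced in Section \ref{calc}, together with the optimal bias of an estimator whose values are states.

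\section{Definitions and preliminaries}\label{prelim}

Let $V=\C^d$, with standard basis $e_1,\dots,e_d$, and let $[N]=\{1,\dots,N\}$. A channel is a completely positive trace-preserving map. If $A$ is an operator on $V$, then $A_a$ denotes its action on the $a$th factor of $V^{\otimes N}$, and $A^{(N)}=\sum_{a=1}^NA_a$. A permutation $\pi\in S_N$ moves the $a$th factor to position $\pi(a)$, so that $\pi A_a=A_{\pi(a)}\pi$. We write $dg$ for the Haar probability measure on $U(d)$.

Both error measures will be handled through the following observation.

\begin{lemma}\label{errors}
Let $\sigma$ and $\rho$ be states, and let $\Delta$ be either $1-F(\sigma,\rho)$ or $\frac12\|\sigma-\rho\|_1$. If $P$ is the support projection of $\rho$, then $\Delta\ge1-\Tr(\sigma P)$. If $\sigma\ge\eta\rho$ with $\eta\in[0,1]$, then $\Delta\le1-\eta$.
\end{lemma}

\begin{proof}
The first claim is monotonicity under the measurement $\{P,I-P\}$. For the second, write $\sigma=\eta\rho+(1-\eta)\tau$ with a state $\tau$, and use that $\Delta$ is convex in $\sigma$ and at most $1$.
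\end{proof}

We refer to \cite{FH} for the facts below. Schur--Weyl duality gives
$$
V^{\otimes N}=\bigoplus_{\mu}V_\mu\otimes S_\mu,
$$
where $\mu$ runs over the partitions of $N$ with at most $d$ rows. Here $S_\mu$ is an irreducible representation of $S_N$, and $(q_\mu,V_\mu)$ is the irreducible polynomial representation of $U(d)$ with highest weight $\mu$. We extend $q_\mu$ to all matrices. Then $q_\mu(\rho)\ge0$ for $\rho\ge0$, and $q_\mu(\rho)=0$ if $\mu$ has more than $\mathrm{rank}\,\rho$ rows. Let $d_\mu=\dim V_\mu$, and let $v_\mu$ be a unit highest weight vector.

For every partition $\mu$ of $N$ let $\Pi_\mu\in\C[S_N]$ be the corresponding central projection. We use the same symbol for its action on $V^{\otimes N}$. For an integer $1\le s<d$ let $dP$ be the invariant probability measure on the orthogonal projections of rank $s$ in $V$, and put
$$
z_\mu\coloneqq\prod_{(i,j)\in\mu}\frac{s+j-i}{d+j-i}
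$$
if $\mu$ has at most $s$ rows, and $z_\mu\coloneqq0$ otherwise. The number $j-i$ is called the content of the box $(i,j)$.

\begin{lemma}\label{moment}
We have $\Tr\,q_\mu(P)=z_\mu d_\mu$ and $\int P^{\otimes N}dP=\sum_\mu z_\mu\Pi_\mu$.
\end{lemma}

\begin{proof}
The trace of $q_\mu(P)$ is the Schur polynomial of $\mu$ evaluated at $s$ ones, so the first identity is the hook-content formula. The second follows by Schur's lemma.
\end{proof}

\begin{definition}\label{SW}
We denote by $\E_s$ the expectation over partitions $\lambda$ of $n$ with probabilities
$$
\Tr\big(\Pi_\lambda(P/s)^{\otimes n}\big)=s^{-n}z_\lambda\,\Tr\,\Pi_\lambda .
$$
\end{definition}

We will use the following estimate of O'Donnell and Wright \cite{OW}, valid for all $n$ and $s$:
\begin{equation}\label{firstrow}
\E_s[\lambda_1]\le\frac ns+2\sqrt n .
\end{equation}

\section{The Jucys--Murphy operator and its symbols}\label{symbols}

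Let $E_{ab}=(e_ae_b^*)^{(n)}$. The Jucys--Murphy operator on $V^{\otimes n}\otimes V$ is the sum of transpositions
$$
J\coloneqq\sum_{i=1}^n(i,n+1)=\sum_{a,b=1}^dE_{ab}\otimes e_be_a^* .
$$
For every state $\rho$ and every operator $A$ on $V$ it satisfies
\begin{equation}\label{JM}
\Tr\big((\rho^{\otimes n}\otimes A)J\big)=n\,\Tr(\rho A),\qquad \Tr_V J=nI,
\end{equation}
where $\Tr_V$ is the partial trace over the last factor.

Fix a partition $\lambda$ of $n$ with at most $d$ rows. By Pieri's rule $V_\lambda\otimes V=\bigoplus_iV_{\lambda+e_i}$, the sum being over those $i\in[d]$ for which $\lambda+e_i$ is a partition. Let $Q_i$ be the projection onto $V_{\lambda+e_i}$, and let $Q_i=0$ for the other $i$. On $V_\lambda\otimes V$ we have \cite{OV}
$$
J=\sum_{i=1}^dc_iQ_i,\qquad c_i\coloneqq\lambda_i-i+1 .
$$
The $c_i$ are distinct integers, and $d+c_i\ge1$. Put
$$
u_j(z)\coloneqq1+\frac1{z-c_j},\qquad w_i\coloneqq\prod_{j\ne i}u_j(c_i)\ge0 .
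$$
Expanding in partial fractions gives
\begin{equation}\label{G}
G(z)\coloneqq\prod_{j=1}^du_j(z)=1+\sum_{i=1}^d\frac{w_i}{z-c_i}.
\end{equation}

\begin{lemma}\label{weights}
We have $\Tr_VQ_i=w_iI$ and
$$
\sum_iw_i=d,\qquad\sum_ic_iw_i=n,\qquad\sum_i\frac{w_i}{d+c_i}\le1 .
$$
\end{lemma}

\begin{proof}
If $\lambda+e_i$ is a partition, then $w_i=d_{\lambda+e_i}/d_\lambda$ by Weyl's dimension formula, and the first claim is Schur's lemma. Otherwise $c_{i-1}=c_i+1$ and $w_i=0$. The two sums are the partial traces of $I$ and $J$. The inequality follows from (\ref{G}), because each factor of $G(-d)$ is nonnegative.
\end{proof}

Next we find the covariant symbol of the resolvent of $J$. The Clebsch--Gordan coefficients involved are classical, and we include a short derivation.

\begin{lemma}\label{lower}
Let $\gamma_{ij}=\|Q_i(v_\lambda\otimes e_j)\|^2$. Then
$$
\sum_{i=1}^d\frac{\gamma_{ij}}{y-c_i}=\frac1{y-c_j}\prod_{l<j}u_l(y).
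$$
\end{lemma}

\begin{proof}
Let $W\subseteq V_\lambda$ be the $U(j)$-module generated by $v_\lambda$. It is irreducible with highest weight $(\lambda_1,\dots,\lambda_j)$. The operators $E_{ab}$ with $a\le j<b$ annihilate $v_\lambda$, and their span is normalized by $U(j)$, so they annihilate $W$. Since $J(v\otimes e_a)=\sum_bE_{ab}v\otimes e_b$, the space $W\otimes\C^j$ is invariant under $J$, and the restriction is the corresponding operator for $U(j)$.

We apply the first claim of Lemma \ref{weights} and Equation (\ref{G}) to $U(j)$ and obtain
$$
\sum_{a\le j}\big\langle(y-J)^{-1}(v_\lambda\otimes e_a),v_\lambda\otimes e_a\big\rangle=\prod_{l\le j}u_l(y)-1 .
$$
Subtracting the same identity for $j-1$ gives the result.
\end{proof}

Keyl's measurement \cite{Keyl} has outcomes $(\lambda,g)$ and is given by the operators
$$
M_\lambda(g)\coloneqq d_\lambda\,q_\lambda(g)v_\lambda v_\lambda^*q_\lambda(g)^* .
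$$
We regard operators on $V_\lambda$ as operators on $V^{\otimes n}$, by tensoring with the identity of $S_\lambda$ and extending by zero. Then $\int M_\lambda(g)dg=\Pi_\lambda$. The next result writes a function of $J$ as an integral against this measurement, that is, it gives a contravariant symbol. The case $f(c)=c$ is the identity behind the unbiased estimator of \cite{PSW}.

\begin{proposition}\label{upper}
Let $f$ be a real function on the integers and put
$$
a_j\coloneqq f(c_j)+\sum_{i>j}w_{ij}\frac{f(c_j)-f(c_i)}{c_j-c_i},\qquad w_{ij}\coloneqq\prod_{l>j,\ l\ne i}u_l(c_i).
$$
Then on $V_\lambda\otimes V$
$$
f(J)=\int M_\lambda(g)\otimes g\,\diag(a_1,\dots,a_d)\,g^*\,dg,
$$
and $\sum_ja_j=\sum_iw_if(c_i)$. If $f$ is nonnegative and nondecreasing, then all $a_j\ge0$.
\end{proposition}

\begin{proof}
The integral commutes with $U(d)$, and $V_\lambda\otimes V$ is multiplicity free. Taking the trace against each $Q_i$ shows that the integral equals
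$$
\sum_{i\colon w_i>0}\frac1{w_i}\Big(\sum_j\gamma_{ij}a_j\Big)Q_i .
$$
So we have to prove that
\begin{equation}\label{inversion}
\sum_j\gamma_{ij}a_j=w_if(c_i).
\end{equation}
We start from the telescoping sum
$$
G(y)-G(z)=\sum_j\Big(\prod_{l<j}u_l(y)\Big)\big(u_j(y)-u_j(z)\big)\prod_{l>j}u_l(z).
$$
Dividing by $z-y$ and using (\ref{G}) and Lemma \ref{lower}, we get
$$
\sum_i\frac{w_i}{(y-c_i)(z-c_i)}=\sum_{i,j}\frac{\gamma_{ij}}{y-c_i}B_j(z),
$$
where
$$
B_j(z)\coloneqq\frac1{z-c_j}\prod_{l>j}u_l(z)=\frac1{z-c_j}+\sum_{i>j}\frac{w_{ij}}{c_j-c_i}\Big(\frac1{z-c_j}-\frac1{z-c_i}\Big).
$$
The residue at $y=c_i$ gives $\sum_j\gamma_{ij}B_j(z)=w_i/(z-c_i)$. The linear functional that sends each $1/(z-c_l)$ to $f(c_l)$ sends $B_j$ to $a_j$, and (\ref{inversion}) follows.

Summing (\ref{inversion}) over $i$ gives the formula for $\sum_ja_j$, since $\sum_i\gamma_{ij}=1$. Finally $w_{ij}\ge0$, because the $c_l$ are distinct integers. This gives the last claim.
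\end{proof}

We will take $f(c)=c_+=\max(c,0)$. By Lemma \ref{weights}, in that case
$$
\sum_ja_j=n+N_\lambda,\qquad N_\lambda\coloneqq\sum_{i\colon c_i<0}|c_i|w_i .
$$
The number $N_\lambda$ is the cost of removing the negative part of $J$, and it is controlled by the constant $\beta$ of (\ref{alphabeta}).

\begin{lemma}\label{negative}
If $\lambda$ has at most $r$ rows, then $N_\lambda/(n+N_\lambda)\le\beta$.
\end{lemma}

\begin{proof}
Let $s\in[1,r_0]$ maximize $\phi(x)=x(d-x)/(n+xd)$, so that $\beta=\phi(s)$. Put $b=n/s$ and $\psi(x)=x(d-x)/(x+b)^2$. For $x>0$ the derivative $\psi'(x)$ has the sign of $db-(d+2b)x$, so $\psi$ first increases and then decreases. Both $\psi'(s)$ and $\phi'(s)$ have the sign of $dn-2ns-ds^2$. Hence $s$ also maximizes $\psi$ on $[1,r_0]$.

Suppose that $c_i<0$ and $w_i>0$. Then $i\le r+1$, so $x=-c_i$ is an integer with $1\le x\le\min(r,d-1)$. If $x>r_0$, then $r_0=\lfloor d/2\rfloor$, so $x(d-x)\le r_0(d-r_0)$ and $\psi(x)\le\psi(r_0)$. In every case $\psi(x)\le\psi(s)$, which means that
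$$
|c_i|\le\psi(s)\frac{(c_i-b)^2}{d+c_i}.
$$
The right side is nonnegative for all $i$. Therefore Lemma \ref{weights} gives
\begin{align*}
N_\lambda&\le\psi(s)\sum_{i=1}^dw_i\Big((d+c_i)-2(d+b)+\frac{(d+b)^2}{d+c_i}\Big)\\
&\le\psi(s)\big(d^2+n-2d(d+b)+(d+b)^2\big)\\
&=\psi(s)(n+b^2)=\frac{ns(d-s)}{n+s^2}.
\end{align*}
It follows that $N_\lambda/(n+N_\lambda)\le s(d-s)/(n+sd)=\beta$.
\end{proof}

\begin{definition}\label{estimator}
Let $\tau=(\tau_\lambda)$ be a family of states on $V$, indexed by the partitions of $n$ with at most $d$ rows. The associated estimator performs Keyl's measurement and returns $g\tau_\lambda g^*$. Its mean is
$$
\mathcal E_\tau(\rho)\coloneqq\sum_\lambda\int\Tr\big(M_\lambda(g)\rho^{\otimes n}\big)\,g\tau_\lambda g^*\,dg .
$$
We use the two families
$$
\tau^+_\lambda\coloneqq\frac{\diag(a_1,\dots,a_d)}{n+N_\lambda},\qquad\tau^1_\lambda\coloneqq e_1e_1^*,
$$
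where the $a_j$ are those of Proposition \ref{upper} for $f(c)=c_+$.
\end{definition}

\begin{proposition}\label{means}
For every state $\rho$ of rank at most $r$,
$$
\mathcal E_{\tau^+}(\rho)\ge(1-\beta)\rho .
$$
For $\rho=P/s$, with $P$ a projection of rank $s<d$,
$$
\mathcal E_{\tau^1}(\rho)\ge(1-\alpha_s)\rho .
$$
\end{proposition}

\begin{proof}
Let $A\ge0$. By Proposition \ref{upper},
$$
\Tr\big(\mathcal E_{\tau^+}(\rho)A\big)=\sum_\lambda\frac{\Tr\big((\Pi_\lambda\rho^{\otimes n}\otimes A)J_+\big)}{n+N_\lambda}.
$$
All terms are nonnegative, and only partitions with at most $r$ rows contribute. For these, $1/(n+N_\lambda)\ge(1-\beta)/n$ by Lemma \ref{negative}. Using $J_+\ge J$ and (\ref{JM}), we see that the sum is at least $(1-\beta)\Tr(\rho A)$. This proves the first claim.

The vector $v_\lambda\otimes e_1$ lies in $V_{\lambda+e_1}$, so $\int M_\lambda(g)\otimes ge_1e_1^*g^*dg=Q_1/w_1$. By Lemma \ref{moment},
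$$
\frac1{w_1}\Tr_{V_\lambda\otimes V}\big((q_\lambda(P)\otimes P)Q_1\big)=d_\lambda z_{\lambda+e_1}=d_\lambda z_\lambda\frac{s+\lambda_1}{d+\lambda_1}.
$$
Multiplying by $s^{-n}\dim S_\lambda$ and summing gives $\Tr(\mathcal E_{\tau^1}(\rho)P)=1-\alpha_s$. The state $\mathcal E_{\tau^1}(\rho)$ commutes with every unitary that commutes with $P$. Hence it equals $(1-\alpha_s)P/s+\alpha_s(I-P)/(d-s)$.
\end{proof}

\section{Broadcasting channels}\label{channels}

Cloning and estimation are known to be equivalent in the limit of infinitely many outputs \cite{BEM,BA}. For finite $m$, measuring the input and preparing $m$ copies of the estimate is wasteful. The following construction lets the bias of the estimator enter only with weight $k/m$.

\begin{definition}\label{channel}
For a family $\tau$ as in Definition \ref{estimator}, define a positive operator on $V^{\otimes n}\otimes V^{\otimes k}$ by
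$$
\Omega\coloneqq\sum_\lambda\int M_\lambda(g)\otimes(g\tau_\lambda g^*)^{\otimes k}\,dg,
$$
and put
$$
\T_\tau(X)\coloneqq\frac1{m!}\sum_{\pi\in S_m}\pi\,\Omega^{1/2}(X\otimes I)\Omega^{1/2}\pi^{-1}.
$$
\end{definition}

\begin{proposition}\label{marginal}
The map $\T_\tau$ is a channel. For every state $\rho$ and every $a\in[m]$,
$$
\T_\tau(\rho^{\otimes n})_a=\frac nm\,\rho+\frac km\,\mathcal E_\tau(\rho).
$$
\end{proposition}

\begin{proof}
The map is given in Kraus form, so it is completely positive. The partial trace of $\Omega$ over $V^{\otimes k}$ is $\sum_\lambda\Pi_\lambda=I$, so it preserves the trace.

By invariance of the Haar measure, $\Omega$ commutes with $g^{\otimes m}$ for all $g\in U(d)$. Thus $\Omega^{1/2}$ commutes with $A^{(m)}=A^{(n)}\otimes I+I\otimes A^{(k)}$ for every operator $A$ on $V$. All marginals of the output are equal, and so
\begin{align*}
m\,\Tr\big(\T_\tau(\rho^{\otimes n})_aA\big)&=\Tr\big((\rho^{\otimes n}\otimes I)\,\Omega^{1/2}A^{(m)}\Omega^{1/2}\big)\\
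&=\Tr\big((A^{(n)}\rho^{\otimes n}\otimes I)\Omega\big)+\Tr\big((\rho^{\otimes n}\otimes A^{(k)})\Omega\big)\\
&=n\,\Tr(\rho A)+k\,\Tr\big(\mathcal E_\tau(\rho)A\big).\qedhere
\end{align*}
\end{proof}

For comparison we recall the PCT channel, which combines two known results. First, for all $n$, $d$ and $r$ there is a channel that maps $\rho^{\otimes n}$, for every $\rho$ of rank at most $r$, to an average of $(\xi\xi^*)^{\otimes n}$ over purifications $\xi\in V\otimes\C^r$ of $\rho$ \cite{TWZ}. Second, Werner's cloner in dimension $D=rd$ maps $(\xi\xi^*)^{\otimes n}$ to a state of $m$ systems with one-system marginals \cite{Wer}
\begin{equation}\label{werner}
\eta\,\xi\xi^*+(1-\eta)\frac ID,\qquad1-\eta=\frac{kD}{m(n+D)}.
\end{equation}
The PCT channel applies these two maps and traces out the copies of $\C^r$.

\begin{lemma}\label{PCT}
On states of rank at most $r$, the PCT channel has infidelity at most $\delta=\ell(1-\eta)$ on any $\ell$ outputs. On a pure state, its infidelity on one output is exactly
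$$
\frac km\cdot\frac{d-1}{d+n/r}.
$$
\end{lemma}

\begin{proof}
By (\ref{werner}), each output of Werner's cloner fails the test $\xi\xi^*$ with probability at most $1-\eta$. These tests commute, so any $\ell$ outputs have fidelity at least $1-\delta$ with $\xi^{\otimes\ell}$. The fidelity does not decrease under a partial trace and is concave in its first argument, which gives the first claim.

The marginals of the PCT channel are $\eta\rho+(1-\eta)I/d$. For pure $\rho$ the infidelity is therefore $(1-\eta)(1-1/d)$.
\end{proof}

\section{A trace bound for arbitrary channels}\label{tracebound}

In this section we fix integers $1\le s<d$ and $1\le\ell\le m$. For a projection $P$ of rank $s$ and a set $S$ of tensor factors, let $P_S=\prod_{a\in S}P_a$. The operator
$$
W(P)\coloneqq\binom m\ell^{-1}\sum_{S\subseteq[m],\ |S|=\ell}P_S
$$
tests whether $\ell$ randomly chosen outputs all lie in the range of $P$. Let $H=|S\cap[k]|$, where $S$ is a uniformly random $\ell$-element subset of $[m]$. For $x\ge0$ put
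$$
b_h(x)\coloneqq\prod_{j=0}^{h-1}\frac{s+x+j}{d+x+j},\qquad\Phi(x)\coloneqq\E\,b_H(x).
$$
Note that $b_h(x)$ is decreasing in $h$.

We give $\Hom(V^{\otimes n},V^{\otimes m})$ the Hilbert--Schmidt inner product. For a partition $\lambda$ of $n$, consider the self-adjoint operator
$$
\M_\lambda(K)\coloneqq\int W(P)\,K\,P^{\otimes n}\Pi_\lambda\,dP
$$
on this space. The lower bounds rest on the following estimate.

\begin{proposition}\label{spectral}
We have $\|\M_\lambda\|\le z_\lambda\Phi(\lambda_1)$.
\end{proposition}

The proof uses a spanning set taken from the theory of mixed tensors, see for instance \cite{BCHLLS}. For $0\le p\le n$, call $t\in\Hom(V^{\otimes p},V^{\otimes(k+p)})$ traceless if every contraction of one input index with one output index vanishes. Let $\mathcal H_p$ be the space of such $t$. The operator $I_{V^{\otimes n}}\otimes t$ maps $V^{\otimes n}\otimes V^{\otimes p}$ to $V^{\otimes(m+p)}=V^{\otimes m}\otimes V^{\otimes p}$. For $x\in\C[S_{m+p}]$ we define
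$$
K(x,t)\coloneqq\Tr_{V^{\otimes p}}\big(x\,(I_{V^{\otimes n}}\otimes t)\big)\in\Hom(V^{\otimes n},V^{\otimes m}),
$$
where the trace is over the last $p$ factors of the source and of the target.

Before $x$ acts, the outputs of $t$ occupy the positions $B=\{n+1,\dots,m+p\}$. We call $\pi\in S_{m+p}$ admissible if $\pi(B)\subseteq[m]$, and we let $\mathcal A_p\subseteq\C[S_{m+p}]$ be the span of the admissible permutations.

\begin{lemma}\label{span}
If $t\in\mathcal H_p$ and $\pi$ is not admissible, then $K(\pi,t)=0$. Moreover the linear map
$$
\Psi\colon\bigoplus_{p=0}^n\mathcal A_p\otimes\mathcal H_p\to\Hom(V^{\otimes n},V^{\otimes m}),\qquad x\otimes t\mapsto K(x,t),
$$
is surjective.
\end{lemma}

\begin{proof}
If $\pi(a)=m+j$ with $a\in B$ and $j\ge1$, then the partial trace contracts an output index of $t$ with its $j$th input index. This gives zero.

If $\pi$ is admissible, then $K(\pi,t)$ feeds the inputs in the positions
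$$
\pi^{-1}(m+1),\dots,\pi^{-1}(m+p)
$$
into $t$. It places the outputs of $t$ in the positions $\pi(n+1),\dots,\pi(m+p)$, and it sends every other input $a$ unchanged to the output $\pi(a)$. So these operators are exactly the maps
\begin{equation}\label{wires}
\pi'\,(I_{V^{\otimes(n-p)}}\otimes t)\,\pi'',\qquad\pi'\in S_m,\ \pi''\in S_n .
\end{equation}
We show by induction on $n$, with $k$ fixed, that the maps (\ref{wires}) span. For $n=0$ every tensor is traceless. For $n\ge1$, the orthogonal complement of $\mathcal H_n$ is the sum of the ranges of the adjoints of the contractions. It is therefore spanned by maps $\pi'(I_V\otimes K')\pi''$ with $K'\in\Hom(V^{\otimes(n-1)},V^{\otimes(m-1)})$, and the induction hypothesis applies to $K'$.
\end{proof}

In general $\Psi$ is neither injective nor isometric. This does no harm, since we only use it to compare eigenvalues.

\begin{proof}[Proof of Proposition \ref{spectral}]
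We may assume that $\lambda$ has at most $s$ rows, since otherwise $\M_\lambda=0$. Fix $p$, a tensor $t\in\mathcal H_p$ and an admissible permutation $\pi$. For $S\subseteq[m]$ we have $P_S\pi=\pi P_{\pi^{-1}(S)}$. Since $P^2=P$, it follows that
\begin{equation}\label{absorb}
P_S\,K(\pi,t)\,P^{\otimes n}\Pi_\lambda=\Tr_{V^{\otimes p}}\big(\pi\,P_{[n]\cup A}\,\Pi_\lambda\,(I\otimes t)\big),\qquad A=\pi^{-1}(S)\cap B .
\end{equation}
Here $\Pi_\lambda\in\C[S_n]$ acts on the first $n$ positions. For $A\subseteq B$ put
$$
Z_A\coloneqq\sum_{|\mu|=n+|A|}z_\mu\Pi_\mu^A\in\C[S_{m+p}],
$$
where the $\Pi_\mu^A$ are the central projections for the subgroup that permutes $[n]\cup A$. By Lemma \ref{moment}, $Z_A$ acts as $\int P_{[n]\cup A}\,dP$.

Because $\pi$ is admissible, $\pi(B)$ is a subset of $[m]$ with $k+p$ elements. So a given $A\subseteq B$ arises from exactly $\binom{n-p}{\ell-|A|}$ sets $S$ of size $\ell$, a number that does not depend on $\pi$. Averaging (\ref{absorb}) over $S$ and $P$ gives
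$$
\M_\lambda K(\pi,t)=K(\pi Y_p,t),\qquad Y_p\coloneqq\binom m\ell^{-1}\sum_{A\subseteq B}\binom{n-p}{\ell-|A|}Z_A\Pi_\lambda .
$$

Give $\C[S_{m+p}]$ the inner product in which the permutations are orthonormal. Let $R_p\colon\mathcal A_p\to\mathcal A_p$ be right multiplication by $Y_p$, followed by the orthogonal projection onto $\mathcal A_p$. This projection only deletes permutations that are not admissible. Hence Lemma \ref{span} gives
$$
\M_\lambda\Psi=\Psi\bigoplus_{p=0}^n(R_p\otimes I).
$$
As $\Psi$ is surjective, a polynomial that annihilates all the $R_p$ also annihilates $\M_\lambda$. So every eigenvalue of $\M_\lambda$ is an eigenvalue of some $R_p$. Since $\M_\lambda$ is self-adjoint, we obtain
$$
\|\M_\lambda\|\le\max_p\|R_p\|\le\max_p\|Y_p\|,
$$
where the last norm is the operator norm in the regular representation.

It remains to bound $Y_p$. The mutually orthogonal projections $\Pi_\mu^A$ commute with $\Pi_\lambda$, and by the branching rule $\Pi_\mu^A\Pi_\lambda=0$ unless $\mu\supseteq\lambda$. Such a $\mu$ is obtained from $\lambda$ by adding $|A|$ boxes one at a time, and the $j$th of these has content at most $\lambda_1+j-1$. The function $(s+c)/(d+c)$ is positive and increasing for $c>-s$. Thus $z_\mu\le z_\lambda b_{|A|}(\lambda_1)$, and
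$$
\|Z_A\Pi_\lambda\|\le z_\lambda b_{|A|}(\lambda_1).
$$
With $S$ a uniformly random $\ell$-element subset of $[m]$, we conclude that
$$
\|Y_p\|\le z_\lambda\,\E\,b_{|S\cap[k+p]|}(\lambda_1)\le z_\lambda\,\E\,b_{|S\cap[k]|}(\lambda_1)=z_\lambda\Phi(\lambda_1).
$$
\end{proof}

The bound for channels follows by applying this to Kraus operators.

\begin{theorem}\label{overlap}
For every channel $\T$ from $n$ to $m$ copies of $V$,
$$
\int\Tr\big(\T((P/s)^{\otimes n})\,W(P)\big)\,dP\le\E_s[\Phi(\lambda_1)].
$$
\end{theorem}

\begin{proof}
Write $\T(X)=\sum_iK_iXK_i^*$ with $\sum_iK_i^*K_i=I$. The projections $\Pi_\lambda$ commute with $P^{\otimes n}$, so the left side equals
$$
s^{-n}\sum_{\lambda,i}\big\langle\M_\lambda(K_i\Pi_\lambda),K_i\Pi_\lambda\big\rangle .
$$
By Proposition \ref{spectral} this is at most
$$
s^{-n}\sum_\lambda z_\lambda\Phi(\lambda_1)\sum_i\Tr(\Pi_\lambda K_i^*K_i)=s^{-n}\sum_\lambda z_\lambda\Phi(\lambda_1)\,\Tr\,\Pi_\lambda=\E_s[\Phi(\lambda_1)].
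$$
\end{proof}

\section{Calculation of the optimal error}\label{calc}

We can now compare the constructions with the trace bound.

\begin{proof}[Proof of Theorem \ref{main}]
For $\ell=1$, the variable $H$ is $1$ with probability $k/m$ and $0$ otherwise. Hence
$$
1-\Phi(x)=\frac km\cdot\frac{d-s}{d+x}.
$$
By Theorem \ref{overlap} and Lemma \ref{errors}, every channel has error at least $\frac km\alpha_s$ on some output for some state $P/s$. This holds for both error measures, and it gives $\eps_1\ge\frac km\alpha$.

By Propositions \ref{means} and \ref{marginal},
$$
\T_{\tau^+}(\rho^{\otimes n})_a\ge\Big(1-\frac km\beta\Big)\rho,\qquad
\T_{\tau^1}((P/s)^{\otimes n})_a\ge\Big(1-\frac km\alpha_s\Big)\frac Ps,
$$
for all $\rho$ of rank at most $r$ and all $P$ of rank $s$. Lemma \ref{errors} gives $\eps_1\le\frac km\beta$ and the exact value for projections, again for both error measures. The channel $\T_{\tau^+}$ does not depend on $r$.

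We finish by estimating $\alpha$ and $\beta$. For $s\in[1,r_0]$ we have $s(d-s)\le\kappa$ and $sd\ge s(d-s)$, so
$$
\beta\le\frac\kappa{n+\kappa}.
$$
Jensen's inequality and (\ref{firstrow}) give
$$
\alpha\ge\alpha_{r_0}\ge\frac{d-r_0}{d+n/r_0+2\sqrt n}=\frac\kappa{n+\kappa+2r_0\sqrt n+r_0^2}.
$$
The last denominator is at most $(\sqrt{n+\kappa}+r_0)^2$, which proves (\ref{sharp}). Since $r_0^2\le\kappa$, it is also at most $2n+\kappa+2r_0^2<3(n+\kappa)$. Hence $\beta<3\alpha$.
\end{proof}

\begin{remark}
If $r\ge2$, then $\beta<(d-1)/(d+n/r)$. By Lemma \ref{PCT}, the worst-case single-output fidelity of $\T_{\tau^+}$ is then strictly larger than that of the PCT channel, for every $n$ and $k$. As $n\to\infty$, the error is smaller by a factor of at least $r(d-1)/\kappa$. This factor is close to $4$ when $r=d$ is large. For the single-output fidelity, this answers the question in \cite[Section 1.2]{FGSS} whether a cloner related to Keyl's measurement improves on the PCT channel.
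\end{remark}

\begin{proof}[Proof of Theorem \ref{mainl}]
The upper bound is Lemma \ref{PCT}. For the lower bound take $s=r_0$. Theorem \ref{overlap} and Lemma \ref{errors} give $\eps_\ell\ge\E_s[1-\Phi(\lambda_1)]$.

For $a\ge1$ and $y>0$ we have $\prod_{j=0}^{h-1}(1+\frac a{y+j})\ge1+\frac{ha}y$. This follows by induction on $h$ from
$$
\Big(1+\frac{ha}y\Big)\frac a{y+h}=\frac ay\cdot\frac{y+ha}{y+h}\ge\frac ay .
$$
Taking $a=d-s$ and $y=s+x$, we get
$$
b_h(x)\le\frac1{1+hu},\qquad u\coloneqq\frac{d-s}{d+x}\le1 .
$$
Put $\theta=\E H=\ell k/m$. Then
$$
\E[H(H-1)]=\frac{\ell(\ell-1)k(k-1)}{m(m-1)}\le\theta^2,
$$
and the Cauchy--Schwarz inequality gives
$$
1-\Phi(x)\ge\E\frac{uH}{1+uH}\ge\frac{(u\theta)^2}{u\theta+u^2(\theta+\theta^2)}\ge\frac{u\theta}{2+u\theta}=\frac{\theta(d-s)}{2(d+x)+\theta(d-s)}.
$$
The right side is convex and decreasing in $x$. By Jensen's inequality and (\ref{firstrow}),
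$$
\eps_\ell\ge\frac{y_0}{2+y_0},\qquad y_0\coloneqq\frac{\theta\kappa}{n+2s\sqrt n+sd}.
$$
The denominator of $y_0$ is at most $2n+s^2+sd\le2(n+rd)$. If $r\le d/2$ then $\kappa\ge rd/2$, and otherwise $\kappa=\lfloor d^2/4\rfloor\ge2d^2/9$. In both cases $\kappa\ge2rd/9$. Thus $y_0\ge\delta/9$ and $\eps_\ell\ge\delta/(18+\delta)$.

Now let $\ell=1$. Then
$$
\frac1\delta=1+\frac nk+\frac n{rd}+\frac{n^2}{krd}.
$$
If $n\ge n_*$, one of the last three terms is at least $1/\eps$, so $\delta\le\eps$. If $n\le n_*/80$ and $\eps\le1/40$, then
$$
\frac\eps\delta\le\frac1{40}+\frac2{80}+\frac1{6400}<\frac1{19}.
$$
Since $\delta\le1$, this gives $\eps_1\ge\delta/19>\eps$.
\end{proof}

Letting the number of outputs grow gives a result on tomography. An estimator whose values are always states cannot be unbiased \cite{SKR}, and our bounds determine how large the bias has to be.

\begin{corollary}\label{bias}
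Let
$$
\mathrm{bias}(n,d,r)\coloneqq\inf_{\hat\rho}\ \sup_{\mathrm{rank}\,\rho\le r}\ \frac12\|\E\hat\rho-\rho\|_1,
$$
where $\hat\rho$ runs over all measurements of $\rho^{\otimes n}$ whose outcomes are states on $V$. Then $\alpha\le\mathrm{bias}(n,d,r)\le\beta$. In particular
$$
\lim_{n\to\infty}n\cdot\mathrm{bias}(n,d,r)=r_0(d-r_0).
$$
\end{corollary}

\begin{proof}
The upper bound follows from Proposition \ref{means} and Lemma \ref{errors}. Given any estimator, measuring and preparing $\hat\rho^{\otimes m}$ is a channel with marginals $\E\hat\rho$. By Theorem \ref{main} in trace distance, its worst-case bias is at least $(1-n/m)\alpha$ for every $m>n$. The limit follows from the estimates for $\alpha$ and $\beta$ in the proof of that theorem.
\end{proof}

Some constants remain undetermined. When $r$ is comparable to $d$ and $n$ is comparable to $d^2$, Theorem \ref{main} only gives $\eps_1$ up to a factor smaller than $3$. For $\ell\ge2$ we have found only the order of $\eps_\ell$. It would be interesting to know how the channel $\T_{\tau^+}$ performs when several outputs are tested together.

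\end{document}
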